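\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ek}{\mathbb{E}^3(\kappa,\tau)}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\title{The Bonnet problem for smooth and for compact surfaces in homogeneous $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Bonnet problem in the homogeneous spaces $\Ek$ without assuming real analyticity. A complete smooth surface that is not determined by its metric and principal curvatures has constant mean curvature or is helicoidal. Without completeness this is false, and we describe all the exceptions. We also construct, in a dense set of Berger spheres with $\kappa<4\tau^2$, explicit pairs of constant mean curvature tori that have the same metric and principal curvatures and non-congruent images. This answers a question of G\'alvez, Mart\'inez and Mira.
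\end{abstract}

\section{Introduction}

The simply connected homogeneous $3$-manifolds with a $4$-dimensional isometry group form a family $\Ek$, $\kappa\neq4\tau^2$. It consists of the products $\M^2(\kappa)\times\R$ with $\kappa\ne0$, the Heisenberg space, the Berger spheres and the universal cover of ${\rm PSL}(2,\R)$. The Bonnet problem in these spaces is the following: \emph{which surfaces are not determined by their metric and their principal curvatures?}

G\'alvez, Mart\'inez and Mira \cite{GMM} proved that a real analytic surface of this kind has constant mean curvature (CMC) or is helicoidal, that is, invariant under a $1$-parameter group of isometries. Santiago \cite{San} later determined the exact number of mates, also in the analytic category. For smooth surfaces these arguments only describe an open dense subset, on which the surface is locally CMC, helicoidal, or congruent to its mate. Analyticity is assumed in \cite{GMM} in order to prevent pieces of these three kinds from being glued together.

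We show that such gluing is almost never possible. Two different helicoidal pieces can be joined through a CMC vertical cylinder, with their orbits at right angles. Nothing else can happen, and this cannot happen on a complete surface.

Our second topic is compactness. Compact Bonnet pairs in $\R^3$ were found by Bobenko, Hoffmann and Sageman-Furnas \cite{BHS}. In $\Ek$, the second open problem of \cite[Section 7]{GMM} asks for a compact analytic surface with a Bonnet mate that is not globally congruent to it, and more specifically for compact twin CMC immersions of positive genus. Manzano \cite{Man} showed that the horizontal CMC tubes, which are tori in the Berger spheres, are preserved by the sister correspondence, so the twin of such a tube is again such a tube. We construct twin tori whose images are not congruent. Being helicoidal, they belong to the class of screw motion CMC surfaces studied in \cite{Kas,KaTo}. What is new is that the surface and a differently shaped twin close up on the same torus.

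Section 2 states the results, and Section 3 collects the equations we need. Section 4 describes the examples of Bonnet pairs, including the glued ones. Section 5 proves the classification, and Section 6 treats compact surfaces. Section 7 lists what remains open.

\section{The main results}

Throughout, $\Sigma$ is a connected oriented surface without boundary, immersions are of class $C^\infty$, and unit normals are chosen according to the orientation of $\Sigma$. We use the formulation of \cite[Section 4]{GMM}.

Two immersions $\psi,\psi^*:\Sigma\to\Ek$ form a \emph{Bonnet pair}, and $\psi^*$ is a \emph{Bonnet mate} of $\psi$, if:
\begin{itemize}
\item they induce the same metric;
\item the principal curvatures of $\psi^*$ are $\ep$ times those of $\psi$, for a constant $\ep=\pm1$;
\item there is no isometry $\Psi$ of $\Ek$ with $\psi^*=\Psi\circ\psi$.
\end{itemize}
The pair is \emph{positive} or \emph{negative} according to the sign of $\ep$. The principal curvatures of a negative pair agree once the normal of $\psi^*$ is reversed. If $\tau=0$, a reflection of the ambient space changes $\ep$, and for minimal surfaces $\ep$ plays no role. In these two cases we always take $\ep=-1$. Mates are considered up to ambient isometries.

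We call $\psi$ \emph{helicoidal} if it is everywhere tangent to a nonzero Killing field of $\Ek$. Its \emph{helicoidal mate} is given locally by $\psi\circ\iota$, where $\iota$ is the reflection of $\Sigma$ in a geodesic orthogonal to the orbits. This notion, and those of \emph{twin} and \emph{associate} immersions, are recalled in Section 4.

\begin{teo}\label{main1}
Let $\psi,\psi^*:\Sigma\to\Ek$ be a smooth Bonnet pair, and let $H$ be the mean curvature of $\psi$.
\begin{enumerate}
\item If $H$ is constant, then $\psi^*$ is an associate of $\psi$ $(\tau=H=0)$, the twin of $\psi$ $(\tau H\ne0)$, a helicoidal mate of $\psi$, or the twin of a helicoidal mate of $\psi$ $(\tau H\neq0)$.
\item If $H$ is not constant, the pair is negative and $\psi^*$ is the only Bonnet mate of $\psi$. Moreover, $\Sigma$ is the union of two open sets $P_+$ and $P_-$, on each of whose components $\psi$ is helicoidal and $\psi^*$ is its helicoidal mate. On $P_+\cap P_-$ the surface is locally a CMC vertical cylinder, and the two Killing fields are orthogonal.
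\item Suppose that $H$ is not constant, and that either the metric is complete or $\psi$ contains no open piece of a CMC vertical cylinder. Then $\psi$ is helicoidal and $\psi^*$ is its helicoidal mate on all of $\Sigma$.
\end{enumerate}
\end{teo}

CMC surfaces are analytic, so item 1 is known \cite{GMM,San}. We include it because it takes only a few more lines. The hypothesis of item 3 cannot be dropped:

\begin{teo}\label{main2}
Every $\Ek$ contains a smooth simply connected immersed surface that has a Bonnet mate, has non-constant mean curvature, and is not helicoidal.
\end{teo}

For compact surfaces, Theorem \ref{main1} has the following consequence.

\begin{cor}\label{compact}
There are no smooth compact Bonnet pairs in $\M^2(\kappa)\times\R$. If $\tau\neq0$, a smooth compact Bonnet pair whose two images are not congruent has constant mean curvature.
\end{cor}

This last possibility does occur.

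\begin{teo}\label{main3}
Let $0<\kappa<4\tau^2$, and suppose that $2\tau/\sqrt{4\tau^2-\kappa}$ is rational. For a dense set of values $H>0$, there are infinitely many pairs of real analytic twin immersions of a torus into the Berger sphere $\Ek$, with constant mean curvatures $H$ and $-H$, whose images are not congruent. For the same values of $H$ there are also positive Bonnet pairs of tori with non-congruent images.
\end{teo}

\section{Surface theory in $\Ek$}

Put $k=\kappa-4\tau^2\neq0$. Let $\xi$ be the vertical unit Killing field, so that $\overline\nabla_X\xi=\tau X\times\xi$. Every Killing field commutes with $\xi$. The Killing fields that vanish at a given point form a line, and they generate the rotations about the fiber through that point.

Consider an immersion $\psi$ with metric $g$, normal $N$, shape operator $S$ and Gauss curvature $K$. Write $\xi=T+uN$ with $T$ tangent. Let $J$ be the positive rotation by $\pi/2$, and let $*$ be the Hodge star, so that $*X^\flat=(JX)^\flat$. By \cite{Dan},
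\begin{gather}
K=\det S+\tau^2+ku^2,\label{gauss}\\
\nabla_XT=u(SX-\tau JX),\qquad \nabla u=-ST-\tau JT,\qquad |T|^2+u^2=1.\label{eqT}
\end{gather}
In particular,
\begin{equation}\label{div}
\dv T=2Hu,\qquad dT^\flat=-2\tau u\,dA .
\end{equation}

We call $(g,H,T,u)$ the \emph{data} of $\psi$. They determine $S$: use the first equation of \eqref{eqT} where $u\neq0$, and the second one together with $H$ where $T\neq0$. Daniel's fundamental theorem \cite{Dan} then gives two facts. First, immersions of $\Sigma$ with the same data differ by an isometry that preserves $\xi$ and the orientation. Second, on a simply connected surface, data that are locally realized by immersions are globally realized.

The other isometries act on the data through
\begin{equation}\label{isom}
\Psi_0:\ (g,H,T,u)\mapsto(g,H,-T,-u),\qquad
\Pi:\ (g,H,T,u)\mapsto(g,-H,-T,u)
\end{equation}
and their composition. Here $\Psi_0$ is a half-turn about a horizontal geodesic. The reflection $\Pi$ in a slice exists only if $\tau=0$.

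Let $L=\Delta+|S|^2+\kappa-2\tau^2-ku^2$ be the Jacobi operator. The first variation of the mean curvature along a Killing field $\cX$ gives
\begin{equation}\label{jacobi}
L\la\cX,N\ra=-2\,dH(\cX^\top),\qquad\text{in particular}\qquad Lu=-2\,dH(T).
\end{equation}

We use the unique continuation theorem of Aronszajn \cite{Aro} in the following form. \emph{If a smooth map $w$ from a connected Riemannian surface to $\R^n$ locally satisfies $|\Delta w|\le C(|w|+|\nabla w|)$ and vanishes on a nonempty open set, then $w\equiv0$.}

\begin{lem}\label{identity}
Suppose that two immersions of $\Sigma$ have the same metric and the same mean curvature function. If their data agree on a nonempty open set, then they agree everywhere.
\end{lem}

\begin{proof}
After applying an isometry, the immersions coincide on an open set. In conformal coordinates on $\Sigma$ and any ambient chart, with Christoffel symbols $\Gamma$, both solve
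\[
\psi_{xx}+\psi_{yy}+\Gamma_\psi(\psi_x,\psi_x)+\Gamma_\psi(\psi_y,\psi_y)=2H(x,y)\,\psi_x\times\psi_y .
\]
So their difference satisfies Aronszajn's inequality near any point where they coincide. Hence the interior of the coincidence set is closed.
\end{proof}

\begin{lem}\label{angle}
Where $T\ne0$, write $u=\sin\varphi$ with $|\varphi|<\pi/2$. Put $E=T/|T|$, $V=HE+\tau JE$ and $\omega_E=\la\nabla E,JE\ra$. Then
\begin{equation}\label{eqangle}
\omega_E=\tan\varphi\;{*}(d\varphi+2V^\flat),\qquad \det S=-|\nabla\varphi|^2-2\,d\varphi(V)-\tau^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqT}, $SE=-\nabla\varphi-\tau JE$. So the matrix of $S$ in the basis $(E,JE)$ has diagonal entries $-d\varphi(E)$ and $2H+d\varphi(E)$, and off-diagonal entry $-d\varphi(JE)-\tau$. This gives $\det S$. It also gives $\omega_E$, because \eqref{eqT} implies $\omega_E=\tan\varphi\,(SJE-\tau E)^\flat$.
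\end{proof}

\section{Examples of Bonnet pairs in $\Ek$}

\textbf{Associate and twin immersions.} Let $H$ be constant. If $\tau=H=0$, the \emph{associates} of $\psi$ have data $(g,0,e^{\theta J}T,u)$ with $\theta$ constant \cite{Dan2,HST}. If $\tau\neq0$, the \emph{twin} of $\psi$ has data $(g,-H,T^\dagger,u)$, where
\begin{equation}\label{twin}
(-H+\tau J)T^\dagger=(H+\tau J)T
\end{equation}
(see \cite{Dan}). All these data are locally realized by immersions.

\medskip
\textbf{Helicoidal mates.} These were introduced in \cite{GMM}. Let $\cX\neq0$ be a Killing field tangent to $\psi$. It induces a Killing field $Z$ on $\Sigma$ whose local flow preserves the data. Conversely, by Daniel's uniqueness theorem, every vector field whose flow preserves the data arises in this way.

The zeros of $Z$ are isolated, and $T$ vanishes at them. Away from them, let $\rho$ be the reflection of $T\Sigma$ that fixes $Z$. We say that $\psi^*$ is the \emph{helicoidal mate of sign $\sigma=\pm1$} of $\psi$, with respect to $\cX$, if its data are
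\begin{equation}\label{mate}
(g,-H,\sigma\rho T,\sigma u).
\end{equation}
The two signs are exchanged by $\Psi_0$. By \eqref{gauss}, such a $\psi^*$ has the principal curvatures of $\psi$ with the opposite sign.

\begin{lem}\label{heli}
\begin{enumerate}
\item The data \eqref{mate} are locally realized by immersions.
\item Let $\cX,\cX'$ be Killing fields tangent to $\psi$ on an open set. If the induced fields are pointwise linearly dependent there, then $\cX$ and $\cX'$ are proportional. This applies in particular if $dH\neq0$ or $dK\ne0$ at some point of the set.
\item Let $\psi,\psi^*$ be a negative pair, and let $U\subset\Sigma$ be open and connected. Suppose that $\psi^*$ is the helicoidal mate of sign $\sigma$ with respect to $\cX$ on a nonempty open subset of $U$, and that $dH(\cX^\top)=0$ on $U$. Then $\psi^*$ is this helicoidal mate on all of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
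1. Around any point, the metric has the form $ds^2+G(s)^2dt^2$ with $Z=\partial_t$. At a zero of $Z$ these are polar coordinates. The map $\iota(s,t)=(s,-t)$ is an isometry that reverses the orientation and preserves each orbit. Hence $\psi\circ\iota$ has data $(g,-H,-\rho T,-u)$.

2. If $Z'=fZ$ and both fields are Killing, then $df=0$ where $Z\ne0$. An ambient Killing field that vanishes on a piece of surface is zero, since its covariant derivative is skew-symmetric with a kernel of dimension at least two. For the last claim, note that both fields are tangent to the level curves of $H$ and of $K$.

3. By \eqref{jacobi} and unique continuation, $\cX$ is tangent to $\psi$ on $U$. By item 1 and Lemma \ref{identity}, the open set on which the data of $\psi^*$ locally equal \eqref{mate} is closed in $U$.
\end{proof}

\medskip
\textbf{Glued helicoidal mates.} Suppose that $\Sigma=U_+\cup U_-$ is simply connected, that $U_\pm$ are open, and that $\psi$ is helicoidal on each component of $U_\pm$. Suppose also that on $U_+\cap U_-$ we have $u=0$ and the two Killing fields are orthogonal. The corresponding reflections then satisfy $\rho_+=-\rho_-$ on the overlap. So the data \eqref{mate}, taken with sign $\pm$ on $U_\pm$, fit together and define an immersion $\psi^*$ of $\Sigma$. This is the converse of the description in item 2 of Theorem \ref{main1}.

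\begin{proof}[Proof of Theorem \ref{main2}]
The vertical cylinder over a geodesic of $\M^2(\kappa)$ is minimal. It is tangent to two commuting Killing fields, namely $\xi$ and a lift of the Killing field of $\M^2(\kappa)$ that moves along the geodesic. So it is parametrized by an isometric immersion $\psi_0$ of the Euclidean plane for which $T$ is constant and every constant vector field is induced by an ambient Killing field.

Choose Euclidean coordinates with $T=(\partial_x+\partial_y)/\sqrt2$, and let $\cX_+,\cX_-$ be the Killing fields that induce $\partial_x,\partial_y$. Take a smooth function $\chi\not\equiv0$ with compact support in $(1,2)$, and a small $\delta>0$. Define
\begin{gather*}
U_+=(-1,1)\times(-1,2),\qquad U_-=(-1,2)\times(-1,1),\\
\psi=\exp_{\psi_0}\!\big(\delta(\chi(x)+\chi(y))N\big)\quad\text{on }\Sigma=U_+\cup U_- .
\end{gather*}
Then $\psi$ is tangent to $\cX_\pm$ on $U_\pm$, and it equals $\psi_0$ on the square $U_+\cap U_-$. The construction above gives an immersion $\psi^*$. On the square we have $T^*\perp T$, so by \eqref{isom} $\psi^*$ is a Bonnet mate of $\psi$.

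On each $U_\pm$, the derivative of $2H$ at $\delta=0$ is $\chi''+c\chi$ for a constant $c$. This function does not vanish identically, while $H=0$ on the square. Hence for small $\delta$ the mean curvature is non-constant on both $U_+$ and $U_-$. By Lemma \ref{heli}, a Killing field tangent to $\psi$ is a multiple of both $\cX_+$ and $\cX_-$, so it is zero.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Let $\psi,\psi^*$ be a Bonnet pair. By \eqref{gauss} we have $(u^*)^2=u^2$. So the two immersions have the same Jacobi operator, and
\begin{equation}\label{jac2}
Lu=-2\,dH(T),\qquad Lu^*=-2\ep\,dH(T^*).
\end{equation}
By Lemma \ref{identity} and \eqref{isom}, the following relations cannot hold on any nonempty open set:
\begin{equation}\label{forbid}
(T^*,u^*)=\pm(T,u)\ \text{ if }\ep=1,\qquad (T^*,u^*)=\pm(-T,u)\ \text{ if }\tau=0 .
\end{equation}

\begin{lem}\label{zeros}
If $\tau=0$, the zeros of $T$ are isolated. If $\tau\neq0$, then $\nabla T\ne0$ at each zero of $T$, and the zeros lie locally on a regular curve.
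\end{lem}

\begin{proof}
If $\tau\ne0$, then $\nabla T=\pm(S-\tau J)\neq0$ at a zero of $T$. Let $\tau=0$. Near a zero of $T$ we have $u^*=\sigma u$ for a constant sign $\sigma$. By \eqref{div}, $(T+\sigma T^*)^\flat$ is a harmonic $1$-form there. By \eqref{forbid} it is not identically zero, so its zeros are isolated. It vanishes wherever $T$ does, since $|T^*|=|T|$.
\end{proof}

Around a point where $T\neq0$, there are a function $\gamma$ and a positive orthonormal frame $(e_1,e_2)$ such that
\begin{equation}\label{frame}
T=\cos\varphi\,(\cos\gamma\,e_1+\sin\gamma\,e_2),\qquad T^*=\cos\varphi\,(\cos\gamma\,e_1-\sin\gamma\,e_2).
\end{equation}
The lines spanned by $e_1$ and $e_2$ do not depend on any choice. We write $(e^1,e^2)$ for the dual coframe, $F_j=e_j(F)$ for the derivatives of a function $F$, and $\omega=\la\nabla e_1,e_2\ra$. Thus $\omega_E=\omega+d\gamma$ and $\omega_{E^*}=\omega-d\gamma$.

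A \emph{box} is a coordinate rectangle on which \eqref{frame} holds and whose coordinate lines are tangent to $e_1$ and $e_2$. Every point with $T\neq0$ lies in a box. In a box, every $e_1$-line meets every $e_2$-line.

We shall use the following symmetry. Replacing $\psi^*$ by $\Psi_0\circ\psi^*$ changes $(u^*,e_1,e_2,\gamma)$ into $(-u^*,e_2,-e_1,\gamma-\pi/2)$.

\subsection*{Negative Bonnet pairs}

Let $\ep=-1$. Let $P_\sigma$ be the open set of points around which $\psi^*$ is a helicoidal mate of sign $\sigma$, and put $P=P_+\cup P_-$. Where $T\neq0$, comparing \eqref{mate} with \eqref{frame} shows that the Killing field is parallel to $e_1$ on $P_+$ and to $e_2$ on $P_-$. By Lemmas \ref{heli} and \ref{zeros}, a single Killing field serves for each component of $P_\sigma$.

Put
\[
m=H\cos\gamma-\tau\sin\gamma,\qquad n=H\sin\gamma+\tau\cos\gamma,
\]
so that $V=me_1+ne_2$ and $V^*=-me_1+ne_2$. On an open set where $u^*=u$, apply \eqref{eqangle} and \eqref{jac2} to both immersions, and take sums and differences. This gives
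\begin{equation}\label{neg}
d\gamma=2m\tan\varphi\;e^2,\qquad \omega=\tan\varphi\,(*d\varphi-2n\,e^1),\qquad m\,\varphi_1=0,\qquad \cos\gamma\;H_1=0 .
\end{equation}

\begin{lem}\label{box1}
Let $B$ be a box on which $u^*=u$ and $H_1=0$. If $m\not\equiv0$ on $B$, then $B\subset P_+$. This is the case whenever $H$ is not constant on $B$.
\end{lem}

\begin{proof}
Suppose that $m\equiv0$. Then $\gamma$ is constant by \eqref{neg}, and $H\cos\gamma=\tau\sin\gamma$. If $H$ is not constant, this forces $\cos\gamma=0$ and $\tau=0$. Then $T^*=-T$, contradicting \eqref{forbid}. This proves the last claim.

Now let $m\not\equiv0$, and put $v=\varphi_1$ and $h=(\varphi_2+2n)\tan\varphi$. By \eqref{neg}, we have $\gamma_1=n_1=0$ and
\begin{equation}\label{comm}
[e_1,e_2]=h\,e_1-v\tan\varphi\;e_2,\qquad
\Delta\varphi=e_1e_1\varphi+e_2e_2\varphi+v^2\tan\varphi+h\varphi_2 .
\end{equation}
Write $a\sim b$ if $a-b$ is a linear combination of $v,v_1,v_2$ with smooth coefficients. The commutator formula gives
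\[
e_1\varphi_2=v_2+(h-\varphi_2\tan\varphi)\,v,\qquad e_1H_2=-vH_2\tan\varphi,\qquad e_1h\sim0,\qquad e_1e_2\varphi_2\sim e_2e_2v .
\]
Hence $e_1(\Delta\varphi)\sim\Delta v$.

On the other hand, $|S|^2=4H^2-2\det S$ is given by \eqref{eqangle}. So the equation $Lu=-2\cos\varphi\sin\gamma\,H_2$ expresses $\Delta\varphi$ as a smooth function of $\varphi,\varphi_1,\varphi_2,H,H_2$ and $\gamma$. The $e_1$-derivative of each of these six quantities is $\sim0$. Therefore $\Delta v\sim0$. By \eqref{neg}, $v$ vanishes on the nonempty open set $\{m\ne0\}$. Unique continuation gives $v\equiv0$ on $B$.

It follows that $[e_1,e_2]=he_1$, $de^2=0$ and $h_1=0$. So $he^2=d\zeta$ for a function $\zeta$ on $B$. The field $Z=\exp(\zeta)\,e_1$ commutes with $e_1$ and $e_2$, and it annihilates $\varphi$, $\gamma$ and $H$. Thus its flow preserves the data of $\psi$, and $Z$ is induced by an ambient Killing field. Finally, $T^*=\rho T$ by \eqref{frame}.
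\end{proof}

The next lemma controls the sign in $u^*=\pm u$, which in principle could change across the zero set of $u$.

\begin{lem}\label{box2}
If $H$ is not constant on a box $B$, then $B\subset P_+$ or $B\subset P_-$.
\end{lem}

\begin{proof}
We first claim that $H_1=0$ on the open set $\{u^*=u\ne0\}$. Otherwise, by \eqref{neg}, $\cos\gamma=0$ on an open subset of it. There $d\gamma=0$, so $m=0$. Hence $\tau=0$ and $T^*=-T$, contradicting \eqref{forbid}.

By symmetry, $H_2=0$ on $\{u^*=-u\neq0\}$. On the interior of $\{u=0\}$, both \eqref{neg} and its symmetric version apply, so $\cos\gamma\,H_1=\sin\gamma\,H_2=0$. The union of these three open sets is dense, and therefore $H_1H_2\equiv0$ on $B$.

So the open sets $G_+=\{H_2\ne0\}$ and $G_-=\{H_1\neq0\}$ are disjoint. On $G_+$ we have $H_1=0$. We also have $u^*=u$ there, because $G_+$ does not meet $\{u^*=-u\ne0\}$. Lemma \ref{box1} gives $G_+\subset P_+$.

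In particular, $H_2$ is locally constant along the $e_1$-lines inside $G_+$. By continuity, every $e_1$-line of $B$ that meets $G_+$ is contained in $G_+$. By symmetry, $G_-$ is a union of $e_2$-lines of $B$. Since every $e_1$-line meets every $e_2$-line, one of the two sets is empty.

By symmetry we may assume that $G_-=\emptyset$. Then $H_1\equiv0$ and $G_+\neq\emptyset$. By \eqref{jac2},
\[
L(u-u^*)=-4\cos\varphi\cos\gamma\;H_1=0\quad\text{on }B .
\]
Since $u=u^*$ on $G_+$, unique continuation gives $u=u^*$ on $B$. Now Lemma \ref{box1} gives $B\subset P_+$.
\end{proof}

\begin{lem}\label{cover}
If $H$ is not constant, then $\Sigma=P_+\cup P_-$.
\end{lem}

\begin{proof}
The set $\Sigma'=\{T\neq0\}$ is dense by Lemma \ref{zeros}. By Lemma \ref{box2}, $P$ contains every point of $\Sigma'$ near which $H$ is not constant. In particular, $P\neq\emptyset$. It suffices to show that every $p\in\overline P$ lies in $P$.

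If $H$ is constant near $p$, this follows from item 3 of Lemma \ref{heli}. Hence $P\cap\Sigma'$ is open and closed in $\Sigma'$, and only the case $T(p)=0$ remains. By symmetry we may assume that $u^*=u\ne0$ on a small disk $U$ around $p$. Then $U\cap P_-=\emptyset$.

Suppose that $\tau=0$. We may assume that $U\setminus\{p\}\subset\Sigma'$. This set is connected and meets $P$, so it lies in a component of $P_+$. The Killing field of that component satisfies $dH(\cX^\top)=0$ on $U$, and Lemma \ref{heli} gives $p\in P$.

Suppose that $\tau\ne0$. We may assume that an arc through $p$ divides $U$ into two connected open sets $U_1,U_2\subset\Sigma'$. Each $U_j$ either lies in $P_+$, or is disjoint from $P$ and has constant $H$. At least one of them, say $U_1$, lies in $P_+$. Let $\cX_1$ be its Killing field. By Lemma \ref{heli}, it is enough to prove that $dH(\cX_1^\top)=0$ on $U_2$.

This is clear if $H$ is constant on $U_2$. Otherwise $U_2\subset P_+$, with a Killing field $\cX_2$, and we show that $\cX_1$ and $\cX_2$ are proportional. Put $Z_j=\cX_j^\top$. Both $\la\cX_j,N\ra$ and $[Z_j,T]=\nabla_{Z_j}T-\nabla_TZ_j$ vanish on $U_j$, so they vanish to infinite order at $p$. In particular, $Z_1(p)$ and $Z_2(p)$ lie in the kernel of $\nabla T(p)\ne0$. So some nontrivial linear combination $\cX$ of $\cX_1$ and $\cX_2$ vanishes at $\psi(p)$.

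If $\cX=0$, we are done. Otherwise $\cX$ generates the rotations about the fiber through $\psi(p)$, which is normal to the surface. Then $Z=\cX^\top$ satisfies $Z(p)=0$ and $\nabla Z(p)=cJ$ with $c\ne0$. Differentiating $[Z,T]$ at $p$ shows that $\nabla T(p)$ commutes with $J$. Being nonzero, $\nabla T(p)$ is then invertible. Hence $\cX_1$ and $\cX_2$ both vanish at $\psi(p)$, and so they are proportional.
\end{proof}

We can now prove items 2 and 3 for negative pairs. Let $H$ be non-constant.

On $P_+\cap P_-$ we have $u=u^*=-u$, so $u=0$ and the surface is a vertical cylinder. The two Killing fields are parallel to $e_1$ and $e_2$. So they are orthogonal, and $H$ is locally constant. By \eqref{neg}, the frame $(e_1,e_2)$ is parallel on $P_+\cap P_-$.

For uniqueness, take two negative mates of $\psi$. Near a point where $dH\ne0$, both are helicoidal mates, and their Killing fields are proportional by Lemma \ref{heli}. Up to $\Psi_0$, their data agree on an open set. By Lemma \ref{identity}, they agree everywhere.

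For item 3 we must show that $\Sigma=P_+$ or $\Sigma=P_-$. If $\psi$ contains no open piece of a CMC vertical cylinder, then $P_+\cap P_-=\emptyset$, and the claim follows by connectedness.

Now let $g$ be complete, and suppose that the disjoint closed sets
\[
F_+=\Sigma\setminus P_-\subset P_+,\qquad F_-=\Sigma\setminus P_+\subset P_-
\]
are both nonempty. On $P_\pm$, the local flow of the Killing field preserves the data of both immersions. It therefore preserves $P_\mp$, and hence also $F_\pm$. So, near their points with $T\neq0$, the set $F_+$ is a union of $e_1$-curves and $F_-$ is a union of $e_2$-curves.

By completeness, there is a shortest geodesic $c:[0,l]\to\Sigma$ from a given point of $F_+$ to the set $F_-$. Let $s_0<l$ be the last parameter with $c(s_0)\in F_+$. Then $c((s_0,l))\subset P_+\cap P_-$. So $u=0$ and the lines spanned by $e_1,e_2$ are parallel along $c|_{[s_0,l]}$. The $e_2$-curve through $c(l)$ lies locally in $F_-$, so minimality gives $c'(l)\perp e_2$. Hence $c|_{[s_0,l]}$ is an $e_1$-curve. It must then stay in $F_+$ for some time after $s_0$, a contradiction.

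\subsection*{Positive Bonnet pairs}

Here $\ep=1$ and $\tau\neq0$. We prove that $H$ is constant, which completes items 2 and 3. The local computation is a shorter version of the one in \cite[Section 6]{GMM}.

Suppose that $dH\ne0$ on an open set, which we shrink as needed. If $u\equiv0$ there, then \eqref{jac2} gives $dH(T)=dH(T^*)=0$. So $T^*=\pm T$, contradicting \eqref{forbid}. Using Lemma \ref{zeros}, the symmetry and \eqref{forbid} once more, we may therefore assume that
\[
u^*=u\neq0,\qquad T\ne0,\qquad r:=\cos\varphi\sin\gamma\neq0 .
\]

By \eqref{div}, the form $(T-T^*)^\flat=2re^2$ is closed and coclosed. So there are coordinates with $ds=re^1$ and $dt=re^2$, and $g=\lambda(ds^2+dt^2)$ with $\lambda=r^{-2}$. By \eqref{jac2}, $H=H(s)$. As in \cite{GMM}, put $\delta=\int H\,ds+\tau t$. Then $d\delta=r(He^1+\tau e^2)$, and $(s,\delta)$ are coordinates.

We have $V-V^*=2\sin\gamma\,(He_2-\tau e_1)$. So \eqref{eqangle} gives
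\[
d\varphi\wedge d\delta=0,\qquad d\gamma=-2\,\frac{\tan\varphi}{\cos\varphi}\,d\delta .
\]
Thus $u$, $\lambda$ and $f:=\cot\gamma$ are functions of $\delta$. With a prime denoting $d/d\delta$,
\begin{equation}\label{pos1}
(1-u^2)\lambda=1+f^2,\qquad f'=2u\lambda\neq0 .
\end{equation}

Put $\beta=-\lambda'/(2\lambda)$. Then $\lambda K=\beta'(H^2+\tau^2)+\beta H_s$. Using \eqref{eqangle}, the Gauss equation becomes
\[
\alpha\,(H^2+\tau^2)+\beta H_s=k\lambda u^2,\qquad\text{where}\qquad \alpha=\beta'+\frac{u'(u'+2f)}{1-u^2}.
\]
The right-hand side does not vanish, and $H^2+\tau^2$ is a non-constant function of $s$. Hence $\beta\ne0$. Dividing by $\beta$ and separating variables, we find constants $C\ne0$ and $c$ with
\[
\beta=C\lambda u^2,\qquad \alpha=-c\beta .
\]

Differentiating the first equation of \eqref{pos1} gives $u'+2f=-\beta(1-u^2)/u$. Therefore
\[
-c=\frac\alpha\beta=\frac{\beta'}{\beta}-\frac{u'}{u}=\frac{(\lambda u)'}{\lambda u}=\frac{f''}{f'} .
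\]
So $f'=d-cf$ for a constant $d$. Also $\lambda'=-2C\lambda^2u^2=-C(f')^2/2$, that is, $d\lambda/df=-C(d-cf)/2$. Hence $\lambda$ is a polynomial in $f$, of degree $1$ if $c=0$ and of degree $2$ if $c\ne0$. By \eqref{pos1}, we have the polynomial identity
\[
\lambda\,(\lambda-1-f^2)=\tfrac14(d-cf)^2 .
\]
If $c=0$, the two sides have degrees $3$ and $0$, which is impossible. If $c\ne0$, then $\lambda-1-f^2$ must be a constant $\mu$. Comparing coefficients gives $\mu=c^2/4>0$, $d=0$ and $\mu(1+\mu)=0$, which is also impossible.

\subsection*{Pairs with constant mean curvature}

Let $H$ be constant, and suppose first that $\ep=-1$. The functions $u\pm u^*$ lie in the kernel of $L$, and their product is zero. By unique continuation, one of them vanishes identically. By symmetry we may assume that $u^*=u$. Take any box.

If $m\not\equiv0$ on the box, then $\psi^*$ is a helicoidal mate on all of $\Sigma$, by Lemmas \ref{box1} and \ref{heli}. If $m\equiv0$, then $\gamma$ is constant and $V=V^*$ on the box. For $\tau\ne0$ this is \eqref{twin}, and $H\neq0$ because $\psi^*$ is not congruent to $\psi$. For $\tau=0$ we must have $H=0$, by \eqref{forbid}, and $\psi^*$ is an associate of $\psi$. Lemma \ref{identity} extends these relations from the box to $\Sigma$.

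Finally, let $\ep=1$, so that $\tau H\ne0$. On the universal cover of $\Sigma$, the twin of $\psi^*$ forms a negative pair with $\psi$. It is not the twin of $\psi$, since $\psi^*$ is not congruent to $\psi$. So it is a helicoidal mate of $\psi$. This completes the proof of Theorem \ref{main1}. \qed

\section{Proof of Corollary \ref{compact} and Theorem \ref{main3}}

\begin{proof}[Proof of Corollary \ref{compact}]
Let $\Sigma$ be compact, and suppose first that $\tau=0$. If $H\equiv0$, the height function is harmonic and hence constant, contradicting Lemma \ref{zeros}. So $\psi^*$ is a helicoidal mate, by Theorem \ref{main1}. The function $\la\cX,\xi\ra$ is constant on $\M^2(\kappa)\times\R$, and it vanishes at a highest point of the surface. Hence $T\perp Z$ and $\rho T=-T$, contradicting \eqref{forbid}.

Now let $\tau\ne0$, and suppose that $H$ is not constant. By Theorem \ref{main1}, $\psi^*$ is the helicoidal mate with respect to a field $\cX$. The closure of the flow of $Z$ in the isometry group of $\Sigma$ preserves $H$. By the argument in item 2 of Lemma \ref{heli}, it is one-dimensional, so the orbits of $Z$ are compact.

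Let $c:\R\to\Sigma$ be a geodesic orthogonal to $Z$ with $Z(c(0))\ne0$. A shortest segment from $c(0)$ to any orbit is orthogonal to $Z$, so $c$ meets every orbit. Near each point $c(s)$ we have $\psi^*=\Psi\circ\psi\circ\iota$, where $\iota$ is the reflection in $c$ and $\Psi$ is an isometry. This $\Psi$ is locally constant in $s$, hence constant. So $\psi^*\circ c=\Psi\circ\psi\circ c$, and along $\psi^*$ the field $Z$ is induced by $-\Psi_*\cX$. It follows that $\psi^*(\Sigma)=\Psi(\psi(\Sigma))$.
\end{proof}

We now prove Theorem \ref{main3}. Rescale and orient the Berger sphere so that $4\tau^2-\kappa=1$ and $\tau>0$. Then $\ell:=2\tau>1$ is rational and $\kappa=\ell^2-1$.

Let $g_0$ be the round metric of the unit sphere $\mathbb{S}^3\subset\C^2$, and put $\vartheta={\rm Im}(\bar z_1dz_1+\bar z_2dz_2)$. In the standard model (see \cite{Tor}), the Berger metric and the vertical form are
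\[
\bar g=\frac4{\kappa^2}\,(\kappa g_0+\vartheta^2),\qquad \xi^\flat=\frac{2\ell}{\kappa}\,\vartheta .
\]
Consider the Killing field $\cX=i\big((1+\ell)z_1,(1-\ell)z_2\big)$ and the function $\eta=|z_1|^2-|z_2|^2$. We have $\vartheta(\cX)=1+\ell\eta$ and $g_0(\cX,\cX)=1+\ell^2+2\ell\eta$. For this particular field, $\bar g(\cX,\cX)$ is a perfect square:
\begin{equation}\label{norm}
|\cX|=\frac{2\ell}{\kappa}\,(\ell+\eta).
\end{equation}

\subsection*{The immersions}

Given $b,q\in(-1,1)$, define
\[
a=\frac{\ell q-b}{\ell-qb},\qquad R=\sqrt{(1-a^2)(1-b^2)},\qquad D=\frac{\ell+ab}{R},\qquad \nu=\sqrt{\frac{\kappa}{1-b^2}} .
\]
Since $1-a^2=(\ell^2-b^2)(1-q^2)/(\ell-qb)^2$, we have $|a|<1$ and
\begin{equation}\label{param}
\ell+ab=\frac{\ell^2-b^2}{\ell-qb},\qquad \ell a+b=q(\ell+ab),\qquad D^2=\frac{\ell^2-b^2}{(1-q^2)(1-b^2)}>1 .
\end{equation}
Note that $D$ and $\nu$ depend only on $b^2$ and $q^2$.

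Write $a=\cos2A$ and $b=\cos 2B$ with $A,B\in(0,\pi/2)$. Define $\psi_{b,q}=(z_1,z_2):\R^2\to\mathbb{S}^3$ by
\begin{align*}
z_1&=e^{i(1+\ell)x+iby/\ell}\,\big(e^{iy}\cos A\cos B+e^{-iy}\sin A\sin B\big),\\
z_2&=e^{i(1-\ell)x+iby/\ell}\,\big(e^{iy}\cos A\sin B-e^{-iy}\sin A\cos B\big).
\end{align*}
Then $\partial_x$ is induced by $\cX$, and direct differentiation gives
\begin{gather*}
\eta=ab+R\cos2y,\qquad \vartheta=(1+\ell\eta)\,dx+\Big(a+\frac b\ell\Big)dy,\\
g_0(\partial_x,\partial_y)=\frac b\ell(1+\ell\eta)+a+\ell b,\qquad g_0(\partial_y,\partial_y)=1+\frac{2ab}\ell+\frac{b^2}{\ell^2}.
\end{gather*}
Substituting these in $\bar g$, the induced metric is $(e^1)^2+(e^2)^2$, where now
\[
e^1=\frac2\kappa\big(\ell(\ell+\eta)\,dx+(a+\ell b)\,dy\big),\qquad e^2=\frac2\nu\,dy .
\]
In particular, $\psi_{b,q}$ is an immersion. Similarly,
\begin{equation}\label{Tform}
T^\flat=\frac{1+\ell\eta}{\ell+\eta}\,e^1+\frac{\nu(a-b\eta)}{\ell+\eta}\,e^2 .
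\end{equation}

From now on we use the global coordinates
\[
t=\frac2\kappa\Big(\ell Rx+(a+\ell b)\int_0^y\frac{dy'}{D+\cos2y'}\Big),\qquad s=\frac{2y}\nu,
\]
and we regard all the $\psi_{b,q}$ as maps of the same oriented $(t,s)$-plane. Put $G(s)=D+\cos\nu s$. Then $\ell+\eta=RG$, $e^1=G\,dt$ and $e^2=ds$. So
\begin{equation}\label{metric}
g=G^2dt^2+ds^2,\qquad K=\frac{\nu^2\cos\nu s}{D+\cos\nu s}.
\end{equation}

Identify tangent vectors with complex numbers by means of this coframe. Then \eqref{Tform} reads
\[
T=\ell-i\nu b+\frac{-\kappa+i\nu(a+\ell b)}{RG}.
\]
Hence $dT^\flat=-\ell\,(G'/G)\,dA$ and $\dv T=-\nu b\,G'/G$. By \eqref{div},
\begin{equation}\label{uH}
u=\frac{G'}{G},\qquad H=-\frac{\nu b}2 .
\end{equation}
Using $\kappa=\nu^2(1-b^2)$ and \eqref{param}, we also obtain
\begin{equation}\label{twincheck}
(H+i\tau)\,T=\frac i2(\ell+i\nu b)\,T=\frac i2\Big(\ell^2+\nu^2b^2+\frac{D(-\nu^2+i\nu q)}{G}\Big).
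\end{equation}

By \eqref{metric}, \eqref{uH} and \eqref{gauss}, the four immersions $\psi_{\pm b,\pm q}$ have the same metric, the same $u$ and the same $\det S$. Their mean curvatures are the constants $\mp\nu b/2$. The right-hand side of \eqref{twincheck} is even in $b$, so $\psi_{-b,q}$ is the twin of $\psi_{b,q}$. The immersion $\psi_{b,-q}$ has the same principal curvatures as $\psi_{b,q}$.

\subsection*{Closing the periods}

Fix a rational $b\neq0$. By \eqref{param}, the number $r=\sqrt{D^2-1}/D$ satisfies
\begin{equation}\label{conic}
(\ell^2-b^2)\,r^2-(1-b^2)\,q^2=\kappa .
\end{equation}
This is a nondegenerate conic with rational coefficients, and it contains the rational point $(q,r)=(1,1)$. So its rational points are dense in its real points. Hence there are infinitely many rational $q\in(0,1)$ for which $r$ is rational. Fix one of them.

Choose a positive integer $j$ such that $j\ell$ and $jb/\ell$ are integers. Then $\psi_{b,q}$ is $2\pi j$-periodic in both $x$ and $y$. In the coordinates $(t,s)$, these two periods are the translations by
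\[
\Big(\frac{4\pi j\,\ell(\ell+ab)}{\kappa D},\ 0\Big)\qquad\text{and}\qquad
\Big(\frac{4\pi j\,(a+\ell b)}{\kappa rD},\ \frac{4\pi j}\nu\Big).
\]
They are linearly independent, and they belong to $\frac\pi D\Q\times\frac\pi\nu\Q$. The same holds for every choice of the signs of $b$ and $q$, with the same $D$ and $\nu$. So for some positive integer $M$, all four immersions descend to the torus
\[
\R^2\Big/\Big(\tfrac{M\pi}D\Z\times\tfrac{M\pi}\nu\Z\Big).
\]

The values $|H|=\frac{|b|}2\sqrt{\kappa/(1-b^2)}$ obtained in this way are dense in $(0,\infty)$. For fixed $b$, different $q\in(0,1)$ give different $D$, and hence non-isometric tori by \eqref{metric}.

\subsection*{The images are not congruent}

Let $\psi^*$ be $\psi_{-b,q}$ or $\psi_{b,-q}$. Suppose that an isometry $\Psi$ maps the image of $\psi_{b,q}$ onto the image of $\psi^*$. The flow of $\Psi_*\cX$ then preserves the image of $\psi^*$. This image has measure zero, so $\Psi_*\cX$ is tangent to $\psi^*$. Since $K$ is not constant, Lemma \ref{heli} shows that $\Psi_*\cX$ is a multiple of $\cX$. Comparing the maxima of their norms on $\mathbb{S}^3$ gives $\Psi_*\cX=\pm\cX$. By \eqref{norm}, $\eta\circ\Psi=\eta$.

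So $\ell+\eta$ has the same range on the two images. By \eqref{param}, the midpoints of these ranges are
\[
\frac{\ell^2-b^2}{\ell-qb}\qquad\text{and}\qquad\frac{\ell^2-b^2}{\ell+qb}.
\]
They are different because $qb\ne0$. This contradiction proves Theorem \ref{main3}. \qed

\section{Final remarks}

For a concrete compact pair, take $\mathbb{E}^3(3,1)$, so that $\ell=2$. With $b=1/2$, the point $(q,r)=(4/11,10/11)$ solves \eqref{conic}. The twin tori correspond to $(a,b)=(1/8,1/2)$ and $(a,b)=(9/16,-1/2)$. Their mean curvatures are $-1/2$ and $1/2$, and their common metric is
\[
\Big(\tfrac{11}{\sqrt{21}}+\cos2s\Big)^2dt^2+ds^2 .
\]

The compact pairs of \cite{BHS} in $\R^3$ have non-constant mean curvature. In $\Ek$, Corollary \ref{compact} shows that a compact pair with non-congruent images must be CMC.

We close with some questions that our results do not settle.
\begin{enumerate}
\item Theorem \ref{main3} covers only a dense set of the Berger spheres with $\kappa<4\tau^2$. We do not know whether compact Bonnet pairs with non-congruent images exist in the other spaces with $\tau\ne0$.
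\item Our tori are immersions, and they may cover their images several times. Is there a compact Bonnet pair with non-congruent images in which both surfaces are embedded, or one of genus greater than one?
\item The Bonnet problem makes sense for immersions of class $C^2$, while the proof of Lemma \ref{box1} differentiates the Jacobi equation. Does Theorem \ref{main1} hold in that class?
\end{enumerate}

\begin{thebibliography}{GMM}

\bibitem[Aro]{Aro} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem[BHS]{BHS} A.I. Bobenko, T. Hoffmann, A.O. Sageman-Furnas, Compact Bonnet pairs: isometric tori with the same curvatures, \emph{Publ. Math. IH\'ES} 142 (2025), 241--293.

\bibitem[Dan]{Dan} B. Daniel, Isometric immersions into 3-dimensional homogeneous manifolds, \emph{Comment. Math. Helv.} 82 (2007), 87--131.

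\bibitem[Dan2]{Dan2} B. Daniel, Isometric immersions into $\mathbb{S}^n\times\R$ and $\mathbb{H}^n\times\R$ and applications to minimal surfaces, \emph{Trans. Amer. Math. Soc.} 361 (2009), 6255--6282.

\bibitem[GMM]{GMM} J.A. G\'alvez, A. Mart\'inez, P. Mira, The Bonnet problem for surfaces in homogeneous 3-manifolds, \emph{Comm. Anal. Geom.} 16 (2008), 907--935; arXiv:math/0612766.

\bibitem[HST]{HST} L. Hauswirth, R. Sa Earp, E. Toubiana, Associate and conjugate minimal immersions in $\M\times\R$, \emph{Tohoku Math. J.} 60 (2008), 267--286.

\bibitem[Kas]{Kas} P. K\"ase, Screw motion surfaces of constant mean curvature in homogeneous 3-manifolds, arXiv:2203.10968.

\bibitem[KaTo]{KaTo} P. K\"ase, F. Torralbo, Invariant constant mean curvature tubes in homogeneous spaces, arXiv:2412.16070.

\bibitem[Man]{Man} J.M. Manzano, Invariant constant mean curvature tubes around a horizontal geodesic in $\mathbb{E}(\kappa,\tau)$-spaces, arXiv:2305.09014.

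\bibitem[San]{San} J.S. Santiago, Uniqueness of the Bonnet problem in Thurston geometries, arXiv:2512.01602.

\bibitem[Tor]{Tor} F. Torralbo, Rotationally invariant constant mean curvature surfaces in homogeneous 3-manifolds, arXiv:0911.5128.

\end{thebibliography}

\end{document}
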